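\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ex}{Ex}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The optimal Sobolev condition for equivalence]{The optimal Sobolev
condition for the equivalence of viscosity and weak solutions for the
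normalized $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normalized $p(x)$-Laplace equation in the viscosity sense
and the strong $p(x)$-Laplace equation in the weak sense have the same
solutions in $\Omega\subset\R^n$ whenever $p>1$ is continuous and $Dp$ is
locally integrable to a power greater than $\min\{p,n\}$. This was known for
Lipschitz $p$. The threshold is optimal for every value of $p$ and every
$n\ge2$: at the power $\min\{p,n\}$ there are continuous weak solutions that
violate the maximum principle. Viscosity solutions are weak solutions for
every continuous $p\in W^{1,1}_{\loc}$. We also obtain $C^{1,\alpha}$
regularity of weak solutions and a Rad\'o-type theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{normalized $p(x)$-Laplace equation}
\begin{equation}\label{eq:N}
-\Delta^N_{p(x)}u:=-\Delta u-\frac{p(x)-2}{|Du|^2}\langle D^2u\,Du,Du\rangle=0
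\end{equation}
and the \emph{strong $p(x)$-Laplace equation}
\begin{equation}\label{eq:S}
-\Delta^S_{p(x)}u:=-\dv\big(|Du|^{p(x)-2}Du\big)
+|Du|^{p(x)-2}\log|Du|\,Du\cdot Dp=0
\end{equation}
in an open set $\Omega\subset\R^n$, $n\ge2$. The first arises from tug-of-war
games with varying probabilities \cite{AHP17}, and its viscosity solutions
are defined for any continuous $p>1$. The second is due to Adamowicz and
H\"ast\"o \cite{AH10,AH11}, and its weak solutions are defined when
$p\in W^{1,1}_{\loc}$. Formally
$\Delta^S_{p(x)}u=|Du|^{p(x)-2}\Delta^N_{p(x)}u$. Siltakoski \cite{Sil18}
proved that the two classes of solutions are equal when $p$ is Lipschitz and
$\inf p>1$.

Our aim is to find out how much regularity of $p$ this requires. The main
result, Theorem \ref{thm:equiv}, is that the equivalence holds for every
continuous $p>1$ in $W^{1,1}_{\loc}(\Omega)$ such that
\begin{equation}\tag{H}\label{H}
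\text{each $x_0\in\Omega$ has a neighborhood in which $Dp\in L^q$ for some }
q>\min\{p(x_0),n\}.
\end{equation}
One implication does not need \eqref{H}: viscosity solutions are always weak
solutions (Theorem \ref{thm:vw}). For the other, \eqref{H} is optimal in the
Lebesgue scale. For all $n\ge2$ and $p_0\in(1,\infty)$, Theorem
\ref{thm:sharp} gives an exponent, uniformly as close to $p_0$ as we please
and with $|Dp|^{\min\{p(x),n\}}\in L^1_{\loc}$, for which \eqref{eq:S} has a
continuous weak solution that is not a viscosity solution. These results are
about solutions; we do not treat supersolutions separately.

Where $p<n$, condition \eqref{H} lets $Dp$ lie below $L^n$, the critical
space for a drift. The last term of \eqref{eq:S} is then not a lower order
perturbation, and weak solutions are not even known to be bounded at the
outset. We proceed as follows. First we approximate a weak solution by smooth
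functions that solve a regularization of \eqref{eq:S} up to an error tending
to zero in $L^s$ for some $s>1$. This plays the part of the commutator lemma
in \cite{DL89}. For smooth functions the terms containing $Dp$ cancel, and
only the oscillation of $p$ matters. A second order estimate below $L^2$
then shows that a suitable flux $a(|Du|)Du$ belongs to $W^{1,2}_{\loc}$, and
a blow-up argument shows that it is continuous. In the opposite direction we
prove that viscosity solutions are $C^1$ and remove their critical set by a
Caccioppoli inequality. Neither direction uses uniqueness.

For constant $p$ the equivalence is due to Juutinen, Lindqvist and Manfredi
\cite{JLM01}. Julin and Juutinen \cite{JJ12} gave the proof by
inf-convolution on which \cite{Sil18} builds, and the usual $p(x)$-Laplacian
is treated in \cite{JLP10}. The Harnack inequality \cite{AH11} and the
$C^{1,\alpha}$ regularity \cite{ZZ12} for \eqref{eq:S} were proved under
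assumptions that include at least $Dp\in L^n\log L^n$. The first and second
order estimates for \eqref{eq:N} in \cite{Sil22,WZ24} assume that $p$ is
Lipschitz.

Several of our tools have antecedents. The $L^2$ estimates for the flux
follow Cianchi and Maz'ya \cite{CM18}; see also \cite{DPZZ20,WZ24}. For the
$p$-Laplacian, second order estimates below $L^2$ were recently proved by De
Filippis, Kuusi and Mingione \cite{DKM26}. We need a variant that is uniform
over a class of operators. We prove it by a nonlinear form of the obstacle
decomposition, which goes back to Brezis and Strauss \cite{BS73} and was used
for Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS26}. Lemma
\ref{lem:C1} adapts arguments of \cite{IS13,APR17}. The radial case of
Theorem \ref{thm:sharp} is modeled on the linear examples in
\cite{JMV09,EM16}.

Section 2 contains a density lemma, and Section 3 the definitions and the
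basic estimates for the flux. The two implications are proved in Sections 4
and 5, and the counterexamples are constructed in Section 6. Section 7 gives
a removability theorem.

\section{Variable exponent Sobolev spaces}

Throughout, $p:\Omega\to(1,\infty)$ is continuous and $t':=t/(t-1)$. The
space $W^{1,p(\cdot)}(U)$ consists of the weakly differentiable $u$ with
$\int_U|u|^{p(x)}+|Du|^{p(x)}\,dx<\infty$; see \cite{DHHR11}. We write
$\phi_r$ for the standard mollifier supported in $B_r$.

Our exponents need not be log-H\"older continuous. The usual proof of the
density of smooth functions by Jensen's inequality therefore needs a
supplement.

\begin{lem}\label{lem:density}
Let $B\Subset B'$ be balls and $1<p^-\le p\le p^+<\infty$ in $B'$. Assume
that $p\in W^{1,q}(B')$ with $q(1-1/p^-)>p^+-1$. Then for every
$u\in W^{1,p(\cdot)}(B')$ there are $z_i\in C^\infty(\overline B)$ such that
$\int_B|Dz_i-Du|^{p(x)}\,dx\to0$.
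\end{lem}

\begin{proof}
By truncation we may assume that $u$ is bounded. Let $r$ be small,
$u_r:=u*\phi_r$ and $\ell:=\log(1/r)$. Then $|Du_r|\le C/r$ in $B$. Write
$\int\phi_r(x-y)|Du(y)|\,dy=g_r(x)+b_r(x)$, where $g_r(x)$ is the
contribution of the points $y$ with $p(y)\ge p(x)-1/\ell$. Since
$r^{-1/\ell}=e$, Jensen's inequality gives
\[
\min\{C/r,g_r\}^{p(x)}\le Cg_r^{\,p(x)-1/\ell}
\le C\big(1+|Du|^{p(\cdot)}\big)*\phi_r ,
\]
and the right hand side converges in $L^1(B)$. At the remaining points
$\ell|p(x)-p(y)|>1$. Hence, by H\"older's inequality,
\begin{align*}
\int_B\min\{C/r,b_r\}^{p(x)}\,dx
&\le Cr^{1-p^+}\|Du\|_{L^{p^-}}
\Big(\int_B\int\phi_r(x-y)\ell^q|p(x)-p(y)|^q\,dy\,dx\Big)^{1-1/p^-}\\
&\le Cr^{1-p^+}(r\ell)^{q(1-1/p^-)}\to0 .
\end{align*}
Thus $|Du_r|^{p(x)}$ is uniformly integrable along any sequence $r\to0$. As
$Du_r\to Du$ a.e., Vitali's theorem applies.
\end{proof}

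\section{The strong and normalized $p(x)$-Laplace equations}

Set $\A(x,\xi):=|\xi|^{p(x)-2}\xi$ and $\B(x,\xi):=\A(x,\xi)\log|\xi|$, both
understood as zero at $\xi=0$.

\begin{defn}\label{def:weak}
Let $p\in W^{1,1}_{\loc}(\Omega)$. A function
$u\in W^{1,p(\cdot)}_{\loc}(\Omega)$ is a \emph{weak solution} to
\eqref{eq:S} if $|\B(x,Du)||Dp|\in L^1_{\loc}(\Omega)$ and
\[
\int_\Omega\A(x,Du)\cdot D\varphi+\varphi\,\B(x,Du)\cdot Dp\,dx=0
\quad\text{for all }\varphi\in C_0^\infty(\Omega).
\]
\end{defn}

For Lipschitz $p$ this is the notion used in \cite{Sil18}, by Lemma 3.2
there. If $Dp\in L^q$ near $x_0$ with $q>p(x_0)$, the integrability
requirement holds automatically near $x_0$.

\begin{defn}
A function $u\in C(\Omega)$ is a \emph{viscosity solution} to \eqref{eq:N} if
$\Delta^N_{p(x)}\varphi(x)\le0$ (respectively $\ge0$) whenever
$\varphi\in C^2$, $D\varphi(x)\ne0$ and $u-\varphi$ has a local minimum
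(respectively maximum) at $x$.
\end{defn}

Both notions are local. Away from critical points, linear theory applies.

\begin{lem}\label{lem:linear}
Let $u\in C^1(U)$ and $Du\ne0$ in $U$. Then $u$ is a viscosity solution to
\eqref{eq:N} in $U$ if and only if $u\in W^{2,2}_{\loc}(U)$ and \eqref{eq:N}
holds a.e.
\end{lem}

\begin{proof}
In both senses \eqref{eq:N} is the linear equation
$\tr((I+(p-2)\nu\otimes\nu)D^2u)=0$, where $\nu=Du/|Du|$. Its coefficients
are continuous and locally uniformly elliptic. For such equations, viscosity
solutions \cite[Theorem 7.1]{CC95} and $W^{2,2}_{\loc}$ solutions
\cite[Lemma 9.16]{GT01} belong to $W^{2,r}_{\loc}$ for all $r<\infty$. For
$r>n$, a $W^{2,r}_{\loc}$ function is a viscosity solution if and only if it
is a solution a.e., by its a.e.\ twice differentiability and Bony's maximum
principle \cite{Lio83}.
\end{proof}

We next record some estimates for fluxes. Fix $p_0>1$, and put
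$p_1:=\min\{2,(p_0+1)/2\}$ and $p_2:=p_0+1$. The parameter $\omega>0$ will
always be so small that $[p_0-\omega,p_0+\omega]\subset[p_1,p_2]$. We use the
Frobenius norm and the convention $(DF)_{ij}=\partial_jF_i$.

For a positive function $a$, let $\theta_a(t):=ta'(t)/a(t)$. If
$F=a(|Dv|)Dv$ and $\nu=Dv/|Dv|$, then $DF=(I+\theta\,\nu\otimes\nu)M$, where
$\theta=\theta_a(|Dv|)$ and $M=a(|Dv|)D^2v$. Any matrix $X=SM$ with $M$
symmetric, $S=I+\theta\,\nu\otimes\nu$, $|\nu|=1$ and
$p_1-2\le\theta\le p_2-2$ satisfies
\begin{equation}\label{eq:alg}
\tr(X^2)=|S^{1/2}MS^{1/2}|^2\ge\kappa|X|^2,
\qquad\kappa:=\frac{p_1-1}{p_2-1}.
\end{equation}
Moreover, for $F\in W^{1,2}_{\loc}$, $c\in\R^n$ and Lipschitz $\psi$ with
compact support, mollification and integration by parts give
\begin{equation}\label{eq:null}
\int\psi\big(\tr(DF^2)-(\dv F)^2\big)\,dx
=-\int D\psi\cdot\big(DF\,(F-c)-(F-c)\dv F\big)\,dx .
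\end{equation}

\begin{defn}
A vector field $F$ is an \emph{$\omega$-flux} in $U$ if $|p-p_0|\le\omega$ in
$U$ and, a.e.\ in $\{F\ne0\}$,
\begin{equation}\label{eq:flux}
DF=(I+\theta\,\nu\otimes\nu)M,\qquad M=M^T,\qquad
\tr M+(p-2)\langle M\nu,\nu\rangle=0,
\end{equation}
where $\nu=F/|F|$ and $|\theta-(p_0-2)|\le\omega$.
\end{defn}

\begin{lem}\label{lem:cacc}
There are $\omega_0>0$ and $C$, depending only on $n$ and $p_0$, such that
every $\omega$-flux $F\in W^{1,2}_{\loc}(U)$ with $\omega\le\omega_0$
satisfies
\begin{align}
\int\eta^2|DF|^2\,dx&\le C\int|D\eta|^2|F-c|^2\,dx,\label{eq:c1}\\
\int_{\{|F|>k\}}\eta^2\big|D|F|\big|^2\,dx
&\le C\int|D\eta|^2(|F|-k)_+^2\,dx\label{eq:c2}
\end{align}
for all $\eta\in C_0^\infty(U)$, $c\in\R^n$ and $k>0$. Inequality
\eqref{eq:c2} also holds if the $\omega$-flux $F$ is continuous in $U$ and
belongs only to $W^{1,2}_{\loc}(\{F\ne0\})$.
\end{lem}

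\begin{proof}
By \eqref{eq:flux}, $\dv F=(\theta-p+2)\langle M\nu,\nu\rangle$. Since $DF=0$
a.e.\ in $\{F=0\}$, we have
\begin{equation}\label{eq:smalldiv}
|\dv F|\le C\omega|DF|\quad\text{a.e.}
\end{equation}
For small $\omega$, \eqref{eq:alg} then gives
$\tr(DF^2)-(\dv F)^2\ge\frac\kappa2|DF|^2$, and \eqref{eq:c1} follows from
\eqref{eq:null} with $\psi=\eta^2$.

Next, $D|F|=(DF)^T\nu=(1+\theta)M\nu$, and so
\[
DF\,F-F\dv F=|F|\big(M\nu+(p-2)\langle M\nu,\nu\rangle\nu\big)
=|F|\,T\,D|F|,\qquad T:=\frac{I+(p-2)\nu\otimes\nu}{1+\theta}.
\]
The matrix $T$ is bounded and uniformly positive definite. We use
\eqref{eq:null} with $c=0$ and $\psi=\eta^2h(|F|)$, where
$h(t)=(1-k/t)_+$. This is justified by smoothing $h$ and mollifying $F$,
because $h$ and $th'$ are bounded and $D|F|=0$ a.e.\ in $\{|F|=k\}$. We get
\[
\int\eta^2\big(h(|F|)+|F|h'(|F|)\big)\big|D|F|\big|^2\,dx
\le C\int|\eta||D\eta|\,|F|h(|F|)\big|D|F|\big|\,dx .
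\]
As $h+th'=1$ and $th=t-k$ for $t>k$, this yields \eqref{eq:c2}. If $F$ is
continuous, then $\psi$ has compact support in $\{F\ne0\}$, and the last
claim follows.
\end{proof}

\section{Weak solutions are viscosity solutions}

We begin with an a priori estimate. It allows an error that is only in
$L^s$, and gives an $L^2$ bound in the limit when the error disappears.

\begin{lem}\label{lem:CZ}
Let $1<s<2$. There are $\delta\in(0,1)$ and $C$, depending only on $n$, $p_0$
and $s$, with the following property. Let $b>0$ be such that
$\xi\mapsto b(|\xi|)$ is smooth in $\R^n$ and $p_1-2\le\theta_b\le p_2-2$.
For $v\in C^2(\overline B_1)$ set
\[
F:=b(|Dv|)Dv,\qquad\Phi(t):=\int_0^t\tau b(\tau)\,d\tau,\qquad
\E:=\Big(b(1)+\int_{B_1}\Phi(|Dv|)\,dx\Big)^2 .
\]
If $|\dv F|\le g+\delta|DF|$ in $B_1$ with $0\le g\in L^s(B_1)$, then
\[
\int_{B_{1/2}}|DF|\min\{|DF|,\lambda\}\,dx
\le C\Big(\E+\lambda^{2-s}\int_{B_1}g^s\,dx\Big)
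\quad\text{for all }\lambda>0 .
\]
\end{lem}

\begin{proof}
Let $m:=n+2$, $\zeta:=(1-|x|^2)^{2m}$ and $d\sigma:=\zeta^{-1}dx$ on $B_1$.

\textbf{(Step 1)} If $w\in C^1(B_1)\cap W^{2,2}_{\loc}(B_1)$ and
$G=b(|Dw|)Dw$, then
\begin{equation}\label{eq:L2}
\int\zeta|DG|^2\,dx\le C\int\zeta(\dv G)^2\,dx+C\|G\|_{L^1(B_1)}^2 .
\end{equation}
Indeed, let $\eta:=(1-\tau-|x|^2)_+$ with $\tau>0$. By \eqref{eq:alg} and
\eqref{eq:null} with $\psi=\eta^{2m}$,
\[
\int\eta^{2m}|DG|^2+|D(\eta^mG)|^2\,dx
\le C\int\eta^{2m}(\dv G)^2\,dx+C\int\eta^{2m-2}|G|^2\,dx .
\]
By the H\"older and Sobolev inequalities, the last integral is at most
\[
\|\eta^mG\|_{L^{2(n+1)/n}}^{2-2/m}\|G\|_{L^1}^{2/m}
\le C\|D(\eta^mG)\|_{L^2}^{2-2/m}\|G\|_{L^1}^{2/m}.
\]
We absorb it by Young's inequality and let $\tau\to0$.

\textbf{(Step 2)} We truncate $v$ at the level $\lambda$. Let $v_\lambda$ be
the minimizer of the strictly convex functional
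\[
J(w):=\int_{B_1}\Phi(|Dw|)\,dx+\lambda\int_{B_1}|w-v|\,d\sigma
\]
in $v+W^{1,1}_0(B_1)$. It exists since $\Phi$ grows at least like $t^{p_1}$,
and it takes values between $\min v$ and $\max v$. Put
$F_\lambda:=b(|Dv_\lambda|)Dv_\lambda$ and $E:=\{v_\lambda\ne v\}$. From
$J(v_\lambda)\le J(v)$ and $tb(t)\le b(1)+p_2\Phi(t)$ we get
$\|F_\lambda\|_{L^1}^2\le C\E$. Variations with compact support give
\begin{equation}\label{eq:bdd}
\zeta|\dv F_\lambda|\le\lambda .
\end{equation}
Hence $v_\lambda\in C^{1,\alpha}_{\loc}$ by \cite{Lie91}. The operator is
smooth and nondegenerate, so difference quotients give
$v_\lambda\in W^{2,2}_{\loc}$. In particular $DF_\lambda=DF$ a.e.\ outside
$E$.

Let $z:=\max\{-\epsilon,\min\{v_\lambda-v,\epsilon\}\}$. For $0<\tau\le1$ we
have $|v_\lambda-\tau z-v|=|v_\lambda-v|-\tau|z|$. Differentiating
$J(v_\lambda-\tau z)$ at $\tau=0$ and using $(F_\lambda-F)\cdot Dz\ge0$, we
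find
\[
\lambda\int|z|\,d\sigma\le-\int F_\lambda\cdot Dz\,dx
\le-\int F\cdot Dz\,dx=\int z\dv F\,dx .
\]
Divide by $\epsilon$ and let $\epsilon\to0$. With $Z:=\zeta|\dv F|$ this
gives $\lambda\sigma(E)\le\int_EZ\,d\sigma<\infty$, and therefore
\begin{equation}\label{eq:kato}
\lambda\sigma(E)\le2\int_{\{Z>\lambda/2\}}Z\,d\sigma .
\end{equation}

\textbf{(Step 3)} For a function $X\ge0$ write
$\HH_X(\lambda):=\int X\min\{X,\lambda\}\,d\sigma$, and let $Y:=\zeta|DF|$.
By \eqref{eq:bdd}, $Z\le\lambda$ a.e.\ outside $E$. Applying \eqref{eq:L2} to
$F_\lambda$ and then \eqref{eq:bdd} and \eqref{eq:kato}, we obtain
\begin{equation}\label{eq:YZ}
\begin{split}
\int\min\{Y,\lambda\}^2\,d\sigma
&\le\lambda^2\sigma(E)+\int\zeta|DF_\lambda|^2\,dx\\
&\le C\lambda^2\sigma(E)+C\int_{B_1\setminus E}Z^2\,d\sigma+C\E
\le C\HH_Z(\lambda)+C\E .
\end{split}
\end{equation}
Let $\Theta(\lambda):=\E+\lambda^{2-s}\int g^s\,dx$ and
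$\Lambda:=\sup_{\lambda>0}\HH_Y(\lambda)/\Theta(\lambda)$. This is finite,
since $\HH_Y\le\int\zeta|DF|^2\,dx$ and $\E>0$. We have
$\HH_{\zeta g}\le\Theta$ and
\[
\HH_{\delta Y}(\lambda)=\delta^2\HH_Y(\lambda/\delta)
\le\delta^s\Lambda\Theta(\lambda).
\]
Since $Z\le\zeta g+\delta Y$, it follows that
$\HH_Z\le4(1+\delta^s\Lambda)\Theta$. Now use \eqref{eq:YZ} and the
elementary inequality
$y\min\{y,\lambda\}\le\lambda\int_\lambda^\infty\min\{y,\mu\}^2\mu^{-2}\,d\mu$
to get
\[
\HH_Y(\lambda)\le C(1+\delta^s\Lambda)\,\lambda\int_\lambda^\infty
\frac{\Theta(\mu)}{\mu^2}\,d\mu
\le\frac{C}{s-1}(1+\delta^s\Lambda)\Theta(\lambda).
\]
For small $\delta$ this implies $\Lambda\le C$. The lemma follows because
$\zeta$ is comparable to $1$ in $B_{1/2}$.
\end{proof}

We apply the estimate to smooth approximations of a weak solution. The weight
$a$ below has different powers at zero and at infinity, so that
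$a(t)\le t^{p(x)-2}$ for all $t$.

\begin{lem}\label{lem:W12}
Let $u$ be a weak solution to \eqref{eq:S}, and let $Dp\in L^q$ near $x_0$
with $q>p_0:=p(x_0)$. For every sufficiently small $\omega>0$ there is a ball
centered at $x_0$ in which
\[
F:=a(|Du|)Du,\qquad a(t):=t^{p_0-2+\omega}(1+t^2)^{-\omega},
\]
belongs to $W^{1,2}$ and is an $\omega$-flux with $\theta=\theta_a(|Du|)$.
\end{lem}

\begin{proof}
Put $p^\pm:=p_0\pm\omega$. Note that $|\theta_a-(p_0-2)|\le\omega$ and
\begin{equation}\label{eq:a}
a(t)\le t^{P-2}\quad\text{for all }t>0,\ P\in[p^-,p^+].
\end{equation}
Since $q>p_0$, we can fix $s\in(1,2)$ with $1/s>1/p_0'+1/q$. For small
$\omega$,
\begin{equation}\label{eq:exps}
\frac1s>\frac1{(p^+)'}+\frac1q\qquad\text{and}\qquad
q\Big(1-\frac1{p^-}\Big)>p^+-1 .
\end{equation}
Take balls $B\Subset B'\Subset\Omega$ centered at $x_0$ such that
$|p-p_0|\le\omega/2$ in $B'$ and $Dp\in L^q(B')$. Write $A:=\A(x,Du)$ and
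$f:=\B(x,Du)\cdot Dp$, so that $\dv A=f$. We pass to subsequences without
comment.

\textbf{(Step 1)} We construct the approximations. Let $\varpi$ be the
modulus of continuity of $p$ in $B'$, and set
\[
A_j:=A*\phi_{1/j},\qquad P_j:=p*\phi_{1/j}+2\varpi(1/j).
\]
Then $P_j\to p$ uniformly and in $W^{1,q}(B)$, and $P_j\in[p^-,p^+]$ for
large $j$. Also $P_j(x)\ge p(y)$ whenever $|x-y|\le1/j$. By Jensen's
inequality,
\[
|A_j|^{P_j'}\le\big(1+|A|^{p'(\cdot)}\big)*\phi_{1/j},
\]
so $|A_j|^{P_j'}\to|A|^{p'}$ in $L^1(B)$. Consider
\begin{align*}
\G_j(x,\xi)&:=\frac1{P_j}(j^{-2}+|\xi|^2)^{P_j/2}-A_j\cdot\xi
+\frac1{P_j'}|A_j|^{P_j'},\\
\G(x,\xi)&:=\frac1p|\xi|^p-A\cdot\xi+\frac1{p'}|A|^{p'} .
\end{align*}
Both are nonnegative by Young's inequality, and $\G(x,\xi)=0$ exactly when
$\xi=Du(x)$. For $z\in C^\infty(\overline B)$ we have
$\int_B\G_j(x,Dz)\,dx\to\int_B\G(x,Dz)\,dx$. By Lemma \ref{lem:density} the
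limit can be made arbitrarily small. Thus there are
$z_j\in C^\infty(\overline B)$ with $\int_B\G_j(x,Dz_j)\,dx\to0$.

Let $v_j$ minimize $\int_B\G_j(x,Dv)\,dx$ in $z_j+W_0^{1,P_j(\cdot)}(B)$, and
put $w_j:=(j^{-2}+|Dv_j|^2)^{1/2}$. Then $\G_j(x,Dv_j)\to0$ in $L^1(B)$ and
a.e. Young's inequality gives
$w_j^{P_j}\le C\G_j(x,Dv_j)+C|A_j|^{P_j'}$. Hence, for a.e.\ $x$, the
sequence $Dv_j(x)$ is bounded and all its limit points are zeros of
$\G(x,\cdot)$. We conclude that
\begin{equation}\label{eq:conv}
\sup_j\int_Bw_j^{P_j}\,dx<\infty,\qquad Dv_j\to Du\quad\text{a.e.\ in }B .
\end{equation}
The Euler--Lagrange equation $\dv(w_j^{P_j-2}Dv_j)=f*\phi_{1/j}$ is
nondegenerate and has smooth data. Its solution is locally bounded
\cite{FZ99} and locally $C^{1,\alpha}$ \cite{Fan07}, hence smooth in $B$.
Expanding the divergence, we get
\begin{equation}\label{eq:gj}
\begin{split}
w_j^{P_j-2}\Big(\Delta v_j&+\frac{P_j-2}{w_j^2}
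\langle D^2v_jDv_j,Dv_j\rangle\Big)\\
&=f*\phi_{1/j}-w_j^{P_j-2}\log w_j\,Dv_j\cdot DP_j=:g_j .
\end{split}
\end{equation}
By \eqref{eq:conv}, $w_j^{P_j-1}\log w_j$ is bounded in $L^r(B)$ for every
$r<(p^+)'$. By \eqref{eq:exps}, the term containing $DP_j$ is therefore
bounded in $L^{s_1}(B)$ for some $s_1>s$. It converges a.e.\ to $f$. The same
use of H\"older's inequality gives $f\in L^s(B')$. Thus $g_j\to0$ in
$L^s(B)$.

\textbf{(Step 2)} We estimate $F_j:=a(w_j)Dv_j$. We have
$DF_j=(I+\theta_j\nu_j\otimes\nu_j)M_j$, where
\[
M_j=a(w_j)D^2v_j,\qquad\nu_j=\frac{Dv_j}{|Dv_j|},\qquad
\theta_j=\theta_a(w_j)\frac{|Dv_j|^2}{w_j^2},
\]
and $\nu_j$ is any unit vector if $Dv_j=0$. By \eqref{eq:a} and
\eqref{eq:gj},
\begin{equation}\label{eq:Mj}
\Big|\tr M_j+(P_j-2)\frac{|Dv_j|^2}{w_j^2}\langle M_j\nu_j,\nu_j\rangle\Big|
\le|g_j| .
\end{equation}
Consequently $|\dv F_j|\le|g_j|+C(n,p_0)\omega|DF_j|$. For small $\omega$ we
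may apply Lemma \ref{lem:CZ}, rescaled to $\frac12B$, with
$b(t)=a((j^{-2}+t^2)^{1/2})$. The quantities $\E$ are bounded in $j$ by
\eqref{eq:a} and \eqref{eq:conv}. So, with $C$ independent of $j$ and
$\lambda$,
\begin{equation}\label{eq:unif}
\int_{\frac14B}|DF_j|\min\{|DF_j|,\lambda\}\,dx
\le C\big(1+\lambda^{2-s}\|g_j\|_{L^s(B)}^s\big).
\end{equation}
As $s>1$, the sequence $DF_j$ is uniformly integrable in $\frac14B$. By
\eqref{eq:a} and \eqref{eq:conv}, $F_j\to F$ in $L^1$. Hence
$F\in W^{1,1}(\frac14B)$ and $DF_j\to DF$ weakly in $L^1(\frac14B)$. The
convex function $\psi_\lambda(t):=\int_0^t\min\{\tau,\lambda\}\,d\tau$ is at
most $t\min\{t,\lambda\}$. By lower semicontinuity, \eqref{eq:unif} gives
$\int_{\frac14B}\psi_\lambda(|DF|)\,dx\le C$. Letting $\lambda\to\infty$ we
get $F\in W^{1,2}(\frac14B)$.

Finally, on $\{Du\ne0\}$ the bounded matrices
$(I+\theta_j\nu_j\otimes\nu_j)^{-1}$ converge a.e.\ to
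$(I+\theta\,\nu\otimes\nu)^{-1}$, where $\theta=\theta_a(|Du|)$ and
$\nu=F/|F|$. On this set $M_j$ therefore converges weakly in $L^1$ to
$M:=(I+\theta\,\nu\otimes\nu)^{-1}DF$. So $M$ is symmetric, and
\eqref{eq:Mj} passes to the limit and gives \eqref{eq:flux}.
\end{proof}

\begin{lem}\label{lem:holder}
There is $\omega_1=\omega_1(n,p_0)>0$ with the following property. Let
$\omega\le\omega_1$, $|\theta_a-(p_0-2)|\le\omega$ and
$u\in W^{1,1}_{\loc}(U)$. If $F=a(|Du|)Du\in W^{1,2}_{\loc}(U)$ is an
$\omega$-flux, then $F$ is locally H\"older continuous.
\end{lem}

\begin{proof}
Let $\Ex(F,r)^2$ be the mean value of $|F-(F)_{B_r}|^2$ over $B_r$, where
$(F)_{B_r}$ is the mean value of $F$. We claim that there are
$\omega_1,\rho_0>0$ such that, if the hypotheses hold in $B_1$ and
$F\in L^2(B_1)$, then
\[
\Ex(F,\rho)\le\tfrac12\Ex(F,1)\quad\text{for some }\rho\in[\rho_0,\tfrac12].
\]
The hypotheses are preserved by $u\mapsto u(y+r\,\cdot)/r$. Iterating the
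claim thus gives $\Ex(F,r)\le Cr^\alpha$ around every point, locally
uniformly, where $\rho_0^\alpha=\frac12$. The lemma then follows from
Campanato's theorem.

Suppose that the claim fails for $u_j,a_j,F_j$, with $\omega_j\to0$ and
$\rho_{0,j}\to0$. Set $e_j:=\Ex(F_j,1)>0$, $c_j:=(F_j)_{B_1}/e_j$ and
$G_j:=F_j/e_j-c_j$. By \eqref{eq:c1}, a subsequence of $G_j$ converges to
some $G$ weakly in $W^{1,2}_{\loc}(B_1)$, strongly in $L^2_{\loc}$ and a.e.
By \eqref{eq:smalldiv}, $\dv G=0$. It is enough to show that $G$ is
continuous. For then $\Ex(G,\rho)<\frac12$ for some $\rho\le\frac12$, which
is a contradiction for large $j$.

Assume first that $|c_j|\to\infty$ and $c_j/|c_j|\to e$. Then
$F_j/|F_j|\to e$ a.e. Passing to the limit in \eqref{eq:flux}, we see that
$S^{-1}DG$ is symmetric, where $S=I+(p_0-2)e\otimes e$. So $G=SDz$ with
$\dv(SDz)=0$, and $G$ is smooth.

Otherwise we may assume that $c_j\to c$, so that $H_j:=F_j/e_j\to H:=c+G$
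a.e. By \eqref{eq:c2} and De Giorgi's iteration \cite[Chapter 7]{Giu03}, the
$H_j$ are locally uniformly bounded. Define $t_j$ by $t_ja_j(t_j)=e_j$. The
assumption on $\theta_{a_j}$ shows that $|H_j|$ lies between the two numbers
$(|Du_j|/t_j)^{p_0-1\pm\omega_j}$. Hence $Du_j/t_j\to|H|^{p_0'-2}H$ a.e.\ and
locally boundedly. The limit is the gradient of a locally Lipschitz function
$z$, and $|Dz|^{p_0-2}Dz=H$ is divergence free. Thus $z$ is $p_0$-harmonic,
hence $C^1$, and $G$ is continuous.
\end{proof}

The remaining case of \eqref{H} is subcritical, and a direct comparison
suffices. We use the following theorem of Acerbi and Mingione \cite{AM05}.
If $p$ is H\"older continuous, $u\in W^{1,p(\cdot)}_{\loc}$,
$\dv\A(x,Du)=\dv G$ and $|G|^{p'(x)}\in L^\tau_{\loc}$ with $\tau>1$, then
$|Du|^{p(x)}\in L^\tau_{\loc}$.

\begin{lem}\label{lem:subcritical}
Let $p\in W^{1,q}_{\loc}(U)$ with $q>n$, and let $p>n$ in $U$. Then every
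weak solution $u$ to \eqref{eq:S} in $U$ is a viscosity solution to
\eqref{eq:N}.
\end{lem}

\begin{proof}
By Morrey's inequality, $u$ and $p$ are locally H\"older continuous. Let
$f:=\B(x,Du)\cdot Dp$ and suppose that $f\in L^t_{\loc}$ with $1\le t<n$.
This holds for $t=1$. Using the Newtonian potential, we can write
$f=\dv G$ locally, with $G\in L^r$ for all $r<t^*:=nt/(n-t)$. Since
$t^*\ge n'>p'(x)$ and $p$ is continuous, the quoted theorem on small balls
gives $\A(x,Du)\in L^r_{\loc}$ for all $r<t^*$. It follows that
$f\in L^{\tilde t}_{\loc}$ whenever $1/\tilde t>1/t-(1/n-1/q)$. After
finitely many steps, $f\in L^t_{\loc}$ for all $t<n$. Hence
$Du\in L^r_{\loc}$ for all $r<\infty$.

Suppose that $\varphi\in C^2$ touches $u$ from below at $y$, with
$D\varphi(y)\ne0$ and $\Delta^N_{p(y)}\varphi(y)>0$. We may assume that the
touching is strict. In a small ball $B_r(y)$ we have $|D\varphi|\ge c>0$ and
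$\dv\A(x,D\varphi)\ge\B(x,D\varphi)\cdot Dp$. For small $l>0$, the function
$w:=(\varphi+l-u)_+$ has compact support in $B_r(y)$. Testing with it gives
\[
\int\big(\A(x,D\varphi)-\A(x,Du)\big)\cdot Dw\,dx
\le\int|\B(x,Du)-\B(x,D\varphi)||Dp|\,w\,dx .
\]
Since $p>2$ and $|D\varphi|\ge c$, the left hand side is at least
$c_1\int|Dw|^2\,dx$, with $c_1>0$ independent of $r$. The right hand side is
at most $\int\beta|Dw|w\,dx$, where $\beta:=C(1+|Du|)^{p(x)-1}|Dp|$ belongs
to $L^{q_1}_{\loc}$ for $n<q_1<q$. By the H\"older and Sobolev inequalities,
\[
\|Dw\|_{L^2}^2\le Cr^{1-n/q_1}\|Dw\|_{L^2}^2 .
\]
For small $r$ this forces $w=0$, contrary to $w(y)=l$. Test functions
touching from above are handled by considering $-u$.
\end{proof}

\begin{thm}\label{thm:wv}
Assume \eqref{H}. Then every weak solution to \eqref{eq:S} in $\Omega$ has a
continuous representative, and this is a viscosity solution to \eqref{eq:N}.
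\end{thm}

\begin{proof}
Let $x_0$ and $q$ be as in \eqref{H}. If $q\le p(x_0)$, then
$n<q\le p(x_0)$, and Lemma \ref{lem:subcritical} applies near $x_0$.

If $q>p(x_0)$, apply Lemma \ref{lem:W12} with $\omega\le\omega_1$, and then
Lemma \ref{lem:holder}. The flux $F$ is continuous near $x_0$, so $u$ is
$C^1$ there. In the open set $\{Du\ne0\}$, $Du$ is a smooth function of $F$.
So $u\in W^{2,2}_{\loc}$ in this set, and $M=a(|Du|)D^2u$ in
\eqref{eq:flux}. Thus \eqref{eq:N} holds a.e.\ in $\{Du\ne0\}$, and $u$ is a
viscosity solution there by Lemma \ref{lem:linear}. At critical points of
$u$ there is nothing to check.
\end{proof}

\section{Viscosity solutions are weak solutions}

The following lemma uses only the continuity of $p$. In a set where
$p^-\le p\le p^+$, let $\mathcal M^\pm$ be the Pucci operators with
ellipticity constants $\min\{1,p^--1\}$ and $\max\{1,p^+-1\}$.

\begin{lem}\label{lem:C1}
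Let $u$ be a viscosity solution to \eqref{eq:N}. Then locally
$\mathcal M^-(D^2u)\le0\le\mathcal M^+(D^2u)$ in the usual viscosity sense.
Moreover, $u$ is $C^{1,\alpha}$ near each $x_0\in\Omega$, with
$\alpha=\alpha(n,p(x_0))>0$.
\end{lem}

\begin{proof}
For the first claim we only need to consider test functions with vanishing
gradient. Suppose that $u-\frac12\langle Xx,x\rangle$ has a strict local
minimum at $0$ and that $\mathcal M^-(X)>0$. Then $X$ has a unit eigenvector
$e$ with a positive eigenvalue. For small $\epsilon>0$, the function
$u-\frac12\langle Xx,x\rangle-\epsilon|e\cdot x|$ has a local minimum at some
$x_\epsilon$ close to $0$. Replacing $e$ by $-e$ if necessary, we have
$e\cdot x_\epsilon\ge0$. Then $u-\varphi$ has a local minimum at
$x_\epsilon$, where $\varphi=\frac12\langle Xx,x\rangle+\epsilon e\cdot x$.
As $D\varphi(x_\epsilon)\cdot e\ge\epsilon$, the equation gives
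$\mathcal M^-(X)\le0$, a contradiction. The other inequality is symmetric.

Let $p_0:=p(x_0)$. We claim that there are $\omega,\rho_0>0$, depending only
on $n$ and $p_0$, with the following property. If $u$ is a solution in $B_1$,
$|p-p_0|\le\omega$ and $\osc_{B_1}(u-\xi\cdot x)\le1$ for some $\xi\in\R^n$,
then
\[
\osc_{B_\rho}(u-\tilde\xi\cdot x)\le\rho/2
\quad\text{for some }\tilde\xi\in\R^n\text{ and }\rho\in[\rho_0,\tfrac12].
\]
The equation is invariant under translations, dilations and multiplication of
$u$ by constants. Iterating the claim at each point near $x_0$ therefore
gives $C^{1,\alpha}$ regularity, with $\rho_0^\alpha=\frac12$.

Suppose that the claim fails for $u_j,\xi_j$, with $\omega_j\to0$ and
$\rho_{0,j}\to0$. The functions $w_j:=u_j-u_j(0)-\xi_j\cdot x$ satisfy the
Pucci inequalities. By the Krylov--Safonov estimate
\cite[Proposition 4.10]{CC95}, a subsequence converges locally uniformly to
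some $w$. If $\xi_j\to\xi$ along a subsequence, then $w+\xi\cdot x$ is a
viscosity solution with the constant exponent $p_0$, and so it is
$p_0$-harmonic \cite{JLM01}. Otherwise we may assume $|\xi_j|\to\infty$ and
$\xi_j/|\xi_j|\to e$, and then $\Delta w+(p_0-2)\partial_{ee}w=0$. In both
cases $w\in C^1$. Thus $\osc_{B_\rho}(w-Dw(0)\cdot x)\le\rho/4$ for some
$\rho\le\frac12$, which is a contradiction for large $j$.
\end{proof}

\begin{thm}\label{thm:vw}
Let $p\in C(\Omega)\cap W^{1,1}_{\loc}(\Omega)$ and $p>1$. Then every
viscosity solution $u$ to \eqref{eq:N} is a weak solution to \eqref{eq:S}.
\end{thm}

\begin{proof}
By Lemma \ref{lem:C1}, $u\in C^1(\Omega)$, so the integrability conditions in
Definition \ref{def:weak} hold. It suffices to work in a ball $B$ in which
$|p-p_0|\le\omega_0$ for some $p_0$, with $\omega_0$ as in Lemma
\ref{lem:cacc}. Let $U:=B\cap\{Du\ne0\}$. By Lemma \ref{lem:linear},
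$u\in W^{2,2}_{\loc}(U)$ and \eqref{eq:N} holds a.e.\ in $U$. In $U$ the
field $\A(x,Du)$ is a smooth function of $(p,Du)\in C\cap W^{1,1}_{\loc}$.
The chain rule gives
\begin{equation}\label{eq:inU}
\dv\A(x,Du)=\B(x,Du)\cdot Dp\quad\text{in }U .
\end{equation}
The field $F:=|Du|^{p_0-\omega_0-2}Du$ is a continuous $\omega_0$-flux in $B$
and belongs to $W^{1,2}_{\loc}(U)$. Letting $k\to0$ in \eqref{eq:c2}, we find
that $D|F|\in L^2(U\cap K)$ for every compact $K\subset B$.

Let $\varphi\in C_0^\infty(B)$, and let $\chi$ be smooth with $\chi=0$ on
$[0,1]$ and $\chi=1$ on $[2,\infty)$. Test \eqref{eq:inU} with
$\varphi\chi(|F|/\delta)$, which is bounded and has compact support in $U$.
We have $|\A(x,Du)|\le|F|$ where $|F|\le1$. Hence, for small $\delta$,
\[
\Big|\int\chi\Big(\frac{|F|}\delta\Big)
\big(\A(x,Du)\cdot D\varphi+\varphi\,\B(x,Du)\cdot Dp\big)\,dx\Big|
\le C\int_{\{0<|F|<2\delta\}\cap\supp\varphi}\big|D|F|\big|\,dx .
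\]
The right hand side tends to zero as $\delta\to0$. Since $\A$ and $\B$ vanish
where $Du=0$, the limit is the weak formulation.
\end{proof}

Theorems \ref{thm:wv} and \ref{thm:vw} together give the main result.

\begin{thm}\label{thm:equiv}
Let $p\in C(\Omega)\cap W^{1,1}_{\loc}(\Omega)$ satisfy $p>1$ and \eqref{H}.
Then, up to modification on a null set, the weak solutions to \eqref{eq:S}
in $\Omega$ are exactly the viscosity solutions to \eqref{eq:N} in $\Omega$.
\end{thm}

Lemma \ref{lem:C1} and the Harnack inequality for the Pucci class
\cite[Theorem 4.3]{CC95} now apply to weak solutions.

\begin{cor}
Under the assumptions of Theorem \ref{thm:equiv}, every weak solution $u$ to
\eqref{eq:S} is $C^{1,\alpha}$ near each $x_0\in\Omega$, with
$\alpha=\alpha(n,p(x_0))>0$. If $u\ge0$ in a ball $2B\Subset\Omega$, then
$\sup_Bu\le C\inf_Bu$, where $C$ depends only on $n$, $\inf_{2B}p$ and
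$\sup_{2B}p$.
\end{cor}

\section{Optimality of the condition on $p$}

We show that the strict inequality in \eqref{H} cannot be relaxed to an
equality, whatever the value of $p(x_0)$.

\begin{thm}\label{thm:sharp}
Let $n\ge2$, $1<p_0<\infty$ and $\epsilon>0$. There is an exponent
$p\in C(\R^n)\cap W^{1,1}_{\loc}(\R^n)$ with
\[
p_0\le p\le p_0+\epsilon,\qquad|Dp|^{\min\{p(x),n\}}\in L^1_{\loc}(\R^n),
\]
which is smooth outside a closed null set on which $p=p_0$, and for which
\eqref{eq:S} has a nonconstant continuous weak solution in $\R^n$ that
attains its maximum. This weak solution is not a viscosity solution to
\eqref{eq:N}.
\end{thm}

For noninteger $p_0<n$ the singular set will be built from a Cantor set. The
next lemma is one step of the construction. It splits the pole of a
fundamental solution into many poles with a slightly smaller exponent. We
work in $\R^k$ and write $\Gamma_P(x):=|x|^{-(k-P)/(P-1)}$.

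\begin{lem}\label{lem:block}
Let $k\ge2$, $k-1<Q<P<k$ and $0<\delta\le P-Q$. There is $C_1\ge1$ such that
for every $\eta\in(0,1)$ there is $C_2\ge1$ with the following property. For
a sequence of radii $\varrho\to0$, there are disjoint balls
$\overline B_\varrho(y_i)\subset B_{1/2}$, $1\le i\le m$, a smooth exponent
$\pi$ on $\R^k$, and a function $W$ on $\R^k\setminus\{y_1,\dots,y_m\}$ such
that, with $\mathcal D:=\overline B_1\setminus\bigcup_iB_\varrho(y_i)$:
\begin{enumerate}
\item locally, either $\pi$ is constant and $W$ is $\pi$-harmonic, or $W$ is
smooth, $DW\ne0$ and $\Delta^N_{\pi(x)}W=0$;
\item outside $B_{1/2}$ we have $\pi=P$ and $W=\Gamma_P$, and in
$B_\varrho(y_i)$ we have $\pi=Q$ and $W=c+h\Gamma_Q((x-y_i)/\varrho)$, where
$0<h\le\eta$;
\item $Q\le\pi\le P+\delta$, and $|W|\le C_1$ in $\mathcal D$;
\item $m\varrho^{k-P}\le C_2$ and
\[
\int_{\mathcal D}|DW|^\pi+|D\pi|^\pi+(1+|DW|)^{\pi-1}\log(e+|DW|)|D\pi|\,dx
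\le C_2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Gamma:=\Gamma_P=|x|^{-\beta}$. Constants $C$ depend only on $k$, $P$
and $Q$.

\textbf{(Step 1)} We describe a gluing procedure. Let $V$ be $P$-harmonic in
$\{\frac12<|x|<4\}$, with $|V-\Gamma|\le\tau$ there and $\tau$ small. By the
interior $C^{1,\alpha}$ estimate and interpolation, $DV$ is close to
$D\Gamma\ne0$ in a slightly smaller annulus. There $V$ is smooth with uniform
bounds, and $V-\Gamma$ solves a linear uniformly elliptic equation with
smooth coefficients. Schauder estimates give
$\|V-\Gamma\|_{C^3(\{1\le|x|\le2\})}\le C\tau$.

Let $W:=\chi V+(1-\chi)\Gamma$, where the smooth cut-off $\chi$ equals $1$
near one boundary sphere of $\{1\le|x|\le2\}$ and $0$ near the other. Since
$\langle D^2\Gamma D\Gamma,D\Gamma\rangle>0$, the formula
\[
\pi:=2-\frac{|DW|^2\Delta W}{\langle D^2W\,DW,DW\rangle}
\]
defines a smooth exponent in this annulus. It satisfies
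$\Delta^N_{\pi(x)}W=0$ and $\|\pi-P\|_{C^1}\le C\tau$, and $\pi=P$ near both
spheres.

\textbf{(Step 2)} We construct a potential with $m$ small sources. Let
$L\ge1$, let $m$ be large depending on $L$, and put
$\rho:=(L/m)^{1/(k-P)}$. Since $k-P<1$, we have $m\rho\to0$ as $m\to\infty$.
Place $x_1,\dots,x_m$ at equal distances on the unit circle of the first
coordinate plane. The balls $B_{2/m}(x_i)$ are disjoint. Let $\mu$ be the
normalized Lebesgue measure on $\bigcup_iB_{\rho/4}(x_i)$. Let $V\ge0$ be the
solution of $-\dv(|DV|^{P-2}DV)=\mu$ with $DV\in L^P(\R^k)$ and
$V\in L^{kP/(k-P)}(\R^k)$. It is unique, hence invariant under the rotation
of that plane by one $m$-th of a turn.

By the theorem of Kilpel\"ainen and Mal\'y \cite{KM94}, $V(x)$ is comparable
to the Wolff potential
\[
\int_0^\infty\Big(\frac{\mu(B_t(x))}{t^{k-P}}\Big)^{1/(P-1)}\frac{dt}t .
\]
We have $\mu(B_t(x))\le C\min\{1,t\}$ for $t\ge1/m$, and
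$\mu(B_t(x))\le Cm^{-1}\min\{1,(t/\rho)^k\}$ for $t\le1/m$. As $k-1<P<k$ and
$m\rho^{k-P}=L\ge1$, it follows that
\begin{equation}\label{eq:V}
V\le C,\qquad\int|DV|^P\,dx=\int V\,d\mu\le C,\qquad
C^{-1}\Gamma\le V\le C\Gamma\ \text{ for }|x|\ge4 .
\end{equation}

\textbf{(Step 3)} We glue $V$ to a radial function far from the origin. If
$|y|\ge|x|+4$, then the hyperplane bisecting $x$ and $y$ bounds a half-space
that contains $x$ and $B_2\supset\supp\mu$. Comparing $V$ with its reflection
in this half-space gives $V(y)\le V(x)$. By \eqref{eq:V} and the interior
gradient estimate, $|DV|\le C|x|^{-\beta-1}$ for $|x|\ge8$. These two facts
imply $\osc_{\partial B_t}V\le Ct^{-\beta-1}$ for $t\ge8$. Comparison with
multiples of $\Gamma$ outside $B_{R/2}$ then gives
\[
|V-c_R\Gamma|\le CR^{-1}\Gamma\quad\text{for }|x|\ge R/2,
\qquad C^{-1}\le c_R\le C .
\]
We fix $R$ so large that Step 1, rescaled to $\{R\le|x|\le2R\}$, joins $V$ to
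$c_R\Gamma$ with $|\pi-P|\le\delta$. This $R$ is independent of $L$ and $m$.

\textbf{(Step 4)} We glue $V$ to a radial function near each $x_i$. By
symmetry and \eqref{eq:V}, $\int_{B_{2/m}(x_i)}|DV|^P\,dx\le C/m$. The
interior gradient estimate gives $|DV|\le Cm^{(k-1)/P}$ on
$\partial B_{1/m}(x_i)$. Hence
\[
\osc_{\partial B_{1/m}(x_i)}V\le Cm^{-\sigma},\qquad
\sigma:=1-\frac{k-1}P>0 .
\]
Compare $V$ in $B_{1/m}(x_i)$ with the radial solutions of the same equation.
Since $\mu(B_{\rho/4}(x_i))=1/m$, we get
\[
\Big|V-c_0-h_0\Gamma\Big(\frac{x-x_i}\rho\Big)\Big|\le Cm^{-\sigma}
\quad\text{for }\frac\rho4\le|x-x_i|\le\frac1m ,
\]
where $h_0=c(k,P)L^{-1/(P-1)}$ and $|c_0|\le C$. For large $m$, Step 1
rescaled to $\{\rho\le|x-x_i|\le2\rho\}$ joins $V$ to this radial function,
with
\begin{equation}\label{eq:inner}
|\pi-P|+\rho|D\pi|\le C(L)m^{-\sigma}\le\delta .
\end{equation}

Inside $B_\rho(x_i)$ we lower the exponent. Fix a smooth nondecreasing
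function $\pi_0$ with $\pi_0(t)=Q$ for $t\le\frac14$ and $\pi_0(t)=P$ for
$t\ge\frac12$. Let $\gamma$ solve $(\pi_0-1)\gamma''+(k-1)\gamma'/t=0$, with
$\gamma(t)=t^{-\beta}$ for $t\ge\frac12$. Then $\gamma'<0$, and for
$t\le\frac14$ the function $\gamma$ is a constant plus a positive multiple of
$t^{-(k-Q)/(Q-1)}$. With $t=|x-x_i|/\rho$, set $W:=c_0+h_0\gamma(t)$ and
$\pi:=\pi_0(t)$ in $B_\rho(x_i)$. We put $(W,\pi):=(c_R\Gamma,P)$ outside
$B_{2R}$, and $(W,\pi):=(V,P)$ between the gluing annuli.

\textbf{(Step 5)} We estimate the integral in (iv) over
$B_{4R}\setminus\bigcup_iB_{\rho/4}(x_i)$. Here constants may depend on $R$
and $L$, but not on $m$. For $R\le|x|\le4R$ the integrand is bounded. Between
the gluing annuli $D\pi=0$, and we use \eqref{eq:V}.

In the annuli $\{\rho/4\le|x-x_i|\le2\rho\}$ we have $|DW|+|D\pi|\le C/\rho$.
By \eqref{eq:inner}, and since $m^{-\sigma}\log(1/\rho)\to0$, the integrand
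is at most $C\rho^{-P}$ in these annuli, except for its last term where
$\frac14\le t\le\frac12$. This contributes at most $Cm\rho^{k-P}=CL$. The
exceptional term contributes at most
\[
Cm\rho^k\int_{1/4}^{1/2}\rho^{-\pi_0(t)}\log(1/\rho)\,\pi_0'(t)\,dt
\le Cm\rho^{k-P}=CL .
\]

Finally, replace $W$ by $(4R)^\beta c_R^{-1}W(4Rx)$ and $\pi$ by $\pi(4Rx)$,
and let $y_i:=x_i/(4R)$ and $\varrho:=\rho/(16R)$. Then (iii) holds with
$C_1=CR^\beta$, independently of $L$ and $m$. Also
$h\le CR^\beta L^{-1/(P-1)}$, which is at most $\eta$ for large $L$. We fix
such an $L$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The last assertion follows from the others. Indeed, by Lemma \ref{lem:C1} and
the Harnack inequality, viscosity solutions obey the strong maximum
principle.

It suffices to construct the example in $\R^k$ for some $2\le k\le n$, with
$|Dp|^{\min\{p,n\}}\in L^1_{\loc}(\R^k)$, and to extend it independently of
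the other variables. In both cases below, $u$ and $p$ are continuous, and $u$
is a weak solution outside a compact null set $K$. We check that $|Du|^p$,
$|Dp|^{\min\{p,n\}}$ and $|\B(x,Du)||Dp|$ are integrable near $K$. We also
find cut-off functions $0\le\chi_j\le1$ that vanish near $K$, tend to $1$
outside $K$ and satisfy
\begin{equation}\label{eq:cut}
\int(1+|Du|^{p-1})|D\chi_j|\,dx\to0 .
\end{equation}
Testing with $\varphi\chi_j$ then shows that $u,p\in W^{1,1}_{\loc}(\R^k)$
and that $u$ is a weak solution in all of $\R^k$.

\textbf{(Case 1)} Let $p_0\ge n$, or let $p_0$ be an integer. Put
$k:=\min\{p_0,n\}$, $K:=\{0\}$, $r:=|x|$ and $t:=\log(1/r)$. Take a radial
exponent $p_0\le p\le p_0+\epsilon$, smooth for $r>0$, such that
\[
p=p_0+\frac ct\quad\text{for small }r,\qquad c:=\frac{2(p_0-1)^2}{k-1}.
\]
Let $u(r)$ solve $(p-1)u''+(k-1)u'/r=0$ with $u'<0$. This is \eqref{eq:N} for
radial functions. As $r\to0$,
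\[
\frac{d}{dt}\log|u'|=\frac{k-1}{p-1}=\frac{k-1}{p_0-1}-\frac2t+O(t^{-2}).
\]
Thus $|u'|\approx r^{-(k-1)/(p_0-1)}t^{-2}\le r^{-1}t^{-2}$, where $\approx$
denotes comparability. So $u$ extends continuously to the origin and has its
maximum there. We have $|Dp|=c\,r^{-1}t^{-2}$, and both $|u'|^{p-p_0}$ and
$|Dp|^{p-p_0}$ are comparable to $1$. Consequently
\[
r^{k-1}|u'|^{p-1}\approx t^{-2(p_0-1)}\to0 ,
\]
which gives \eqref{eq:cut} for standard radial cut-offs. Near the origin the
three integrals are bounded by constant multiples of
\[
\int^\infty t^{-2p_0}\,dt,\qquad\int^\infty t^{-2k}\,dt,\qquad
\int^\infty t^{-2(p_0-1)-1}\,dt ,
\]
and these are finite.

\textbf{(Case 2)} Let $k-1<p_0<k$ for an integer $2\le k\le n$. Fix $\tau>0$
with $2\tau<\min\{\epsilon,k-p_0\}$, and set
\[
P_j:=p_0+2^{-j}\tau,\qquad\delta_j:=2^{-j-2}\tau,\qquad
e_j:=k-P_j-2\delta_j .
\]
Then $e_0>0$ and $e_{j+1}>k-P_j$. Let $C_{1,j}$ be the constant of Lemma
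\ref{lem:block} for $(P,Q,\delta)=(P_j,P_{j+1},\delta_j)$. Let $C_{2,j}$
correspond to $\eta_j:=2^{-j-1}/C_{1,j+1}$. All these constants are fixed
before any radius is chosen.

At stage $j$ we have $M_j$ disjoint balls $B_{r_j}(y)$, $r_j<1$, in each of
which
\[
p=P_j,\qquad u=c_y+H_j\Gamma_{P_j}((x-y)/r_j),\qquad
0<H_j\le2^{-j}/C_{1,j}.
\]
We start with $M_0=1$, $p=P_0$ and $u=C_{1,0}^{-1}\Gamma_{P_0}(x/r_0)$ in
$\R^k$. To pass to stage $j+1$, take $W$, $\pi$, $m_j$, $\varrho_j$ and $h_j$
from Lemma \ref{lem:block}. In each ball replace $u$ by
$c_y+H_jW((x-y)/r_j)$ and $p$ by $\pi((x-y)/r_j)$. Then $M_{j+1}=m_jM_j$,
$r_{j+1}=\varrho_jr_j$ and $H_{j+1}=h_jH_j\le\eta_j$, as required.

Let $K$ be the intersection over $j$ of the unions of the balls of stage $j$.
It is compact by the nesting of the balls. Outside $K$ the construction stops
locally after finitely many stages, and $u$ is a weak solution there by (i).
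By (iii), the oscillations of $u$ and $p$ over $B_{r_j}(y)\setminus K$ are at
most $C2^{-j}$. So both functions extend continuously to $K$, with $p=p_0$ on
$K$ and $p_0\le p\le p_0+\epsilon$ everywhere.

Let $\mathcal D_j$ be the union of the balls of stage $j$ with the balls of
stage $j+1$ removed. We have
$|\B(x,\xi)|\le C(1+|\xi|)^{p-1}\log(e+|\xi|)$, and $H_j\le1$. By scaling and
(iv),
\[
\int_{\mathcal D_j}|Du|^p+|Dp|^p+|\B(x,Du)||Dp|\,dx
\le CC_{2,j}M_jr_j^{k-P_j-\delta_j}\log\frac e{r_j}
\le C_{3,j}M_jr_j^{e_j},
\]
where $C_{3,j}\ge1$ does not depend on the radii. Moreover,
\[
M_{j+1}r_{j+1}^{e_{j+1}}\le C_{2,j}M_j\,\varrho_j^{\,e_{j+1}-(k-P_j)},
\]
and the power of $\varrho_j$ is positive. Choosing
$r_0,\varrho_0,\varrho_1,\dots$ successively small enough, we achieve
$C_{3,j}M_jr_j^{e_j}\le2^{-j}$ for all $j$. Then $K$ is a null set and the
three integrals are finite.

Let $\chi_j$ vanish in the balls $B_{r_j/2}(y)$ of stage $j$ and equal $1$
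outside the balls $B_{r_j}(y)$, with $|D\chi_j|\le C/r_j$. By (ii), $p=P_j$
and $|Du|\le C/r_j$ on the support of $D\chi_j$. So the integral in
\eqref{eq:cut} is at most $CM_jr_j^{k-P_j}\le C2^{-j}$. Finally, $u$ is
continuous, is positive for large $|x|$ and tends to zero at infinity. Hence
it is nonconstant and attains its maximum.
\end{proof}

\section{An application: a Rad\'o-type removability theorem}

Viscosity solutions to \eqref{eq:N} are not tested at critical points. As in
\cite{JL05,Sil18}, this leads to a removability theorem. For Lipschitz $p$,
the removability of $\{u=0\}$ is proved in \cite[Section 6]{Sil18}.

\begin{thm}
Let $p$ be as in Theorem \ref{thm:equiv}. If $u\in C^1(\Omega)$ is a weak
solution to \eqref{eq:S} in $\{u\ne0\}\cap\{Du\ne0\}$, then it is a weak
solution in $\Omega$.
\end{thm}

\begin{proof}
Let $U:=\{Du\ne0\}$ and $\varphi\in C_0^\infty(U)$. Take a smooth $\chi$ that
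vanishes near $0$ and equals $1$ outside $[-1,1]$, and test the equation with
$\varphi\chi(u/\delta)$. By the coarea formula, the term containing $\chi'$
equals
\[
\int_{-1}^1\chi'(t)I(\delta t)\,dt,\qquad
I(t):=\int_{\{u=t\}}\varphi|Du|^{p(x)-1}\,dS .
\]
The function $I$ is continuous because $Du\ne0$ on $\supp\varphi$. Since
$\int\chi'=0$, the term tends to zero as $\delta\to0$. The set
$U\cap\{u=0\}$ is null, so $u$ is a weak solution in $U$. By Theorem
\ref{thm:wv} it is a viscosity solution in $U$, and therefore in $\Omega$.
Theorem \ref{thm:vw} completes the proof.
\end{proof}

\begin{thebibliography}{DHHR11}

\bibitem[AH10]{AH10}
T.~Adamowicz and P.~H\"ast\"o.
Mappings of finite distortion and PDE with nonstandard growth.
\emph{Int. Math. Res. Not. IMRN}, pages 1940--1965, 2010.

\bibitem[AH11]{AH11}
T.~Adamowicz and P.~H\"ast\"o.
Harnack's inequality and the strong $p(\cdot)$-Laplacian.
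\emph{J. Differential Equations}, 250:1631--1649, 2011.

\bibitem[AHP17]{AHP17}
\'A.~Arroyo, J.~Heino, and M.~Parviainen.
Tug-of-war games with varying probabilities and the normalized
$p(x)$-Laplacian.
\emph{Commun. Pure Appl. Anal.}, 16:915--944, 2017.

\bibitem[AM05]{AM05}
E.~Acerbi and G.~Mingione.
Gradient estimates for the $p(x)$-Laplacean system.
\emph{J. Reine Angew. Math.}, 584:117--148, 2005.

\bibitem[APR17]{APR17}
A.~Attouchi, M.~Parviainen, and E.~Ruosteenoja.
$C^{1,\alpha}$ regularity for the normalized $p$-Poisson problem.
\emph{J. Math. Pures Appl.}, 108:553--591, 2017.

\bibitem[BS73]{BS73}
H.~Brezis and W.~A. Strauss.
Semi-linear second-order elliptic equations in $L^1$.
\emph{J. Math. Soc. Japan}, 25:565--590, 1973.

\bibitem[CC95]{CC95}
L.~A. Caffarelli and X.~Cabr\'e.
\emph{Fully Nonlinear Elliptic Equations}.
American Mathematical Society, 1995.

\bibitem[CM18]{CM18}
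A.~Cianchi and V.~G. Maz'ya.
Second-order two-sided estimates in nonlinear elliptic problems.
\emph{Arch. Ration. Mech. Anal.}, 229:569--599, 2018.

\bibitem[DHHR11]{DHHR11}
L.~Diening, P.~Harjulehto, P.~H\"ast\"o, and M.~R\r{u}\v{z}i\v{c}ka.
\emph{Lebesgue and Sobolev Spaces with Variable Exponents}.
Springer, 2011.

\bibitem[DKM26]{DKM26}
C.~De Filippis, T.~Kuusi, and G.~Mingione.
Nonlinear Calder\'on--Zygmund theorems.
arXiv:2612.00590, 2026.

\bibitem[DL89]{DL89}
R.~J. DiPerna and P.-L. Lions.
Ordinary differential equations, transport theory and Sobolev spaces.
\emph{Invent. Math.}, 98:511--547, 1989.

\bibitem[DPZZ20]{DPZZ20}
H.~Dong, F.~Peng, Y.~R.-Y. Zhang, and Y.~Zhou.
Hessian estimates for equations involving $p$-Laplacian via a fundamental
inequality.
\emph{Adv. Math.}, 370:107212, 2020.

\bibitem[EM16]{EM16}
L.~Escauriaza and S.~Montaner.
Some remarks on the $L^p$ regularity of second derivatives of solutions to
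non-divergence elliptic equations and the Dini condition.
arXiv:1606.05577, 2016.

\bibitem[Fan07]{Fan07}
X.~Fan.
Global $C^{1,\alpha}$ regularity for variable exponent elliptic equations in
divergence form.
\emph{J. Differential Equations}, 235:397--417, 2007.

\bibitem[FZ99]{FZ99}
X.~Fan and D.~Zhao.
A class of De Giorgi type and H\"older continuity.
\emph{Nonlinear Anal.}, 36:295--318, 1999.

\bibitem[Giu03]{Giu03}
E.~Giusti.
\emph{Direct Methods in the Calculus of Variations}.
World Scientific, 2003.

\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}.
Springer, 2001.

\bibitem[IS13]{IS13}
C.~Imbert and L.~Silvestre.
$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear
elliptic equations.
\emph{Adv. Math.}, 233:196--206, 2013.

\bibitem[JJ12]{JJ12}
V.~Julin and P.~Juutinen.
A new proof for the equivalence of weak and viscosity solutions for the
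$p$-Laplace equation.
\emph{Comm. Partial Differential Equations}, 37:934--946, 2012.

\bibitem[JL05]{JL05}
P.~Juutinen and P.~Lindqvist.
Removability of a level set for solutions of quasilinear equations.
\emph{Comm. Partial Differential Equations}, 30:305--321, 2005.

\bibitem[JLM01]{JLM01}
P.~Juutinen, P.~Lindqvist, and J.~J. Manfredi.
On the equivalence of viscosity solutions and weak solutions for a
quasi-linear equation.
\emph{SIAM J. Math. Anal.}, 33:699--717, 2001.

\bibitem[JLP10]{JLP10}
P.~Juutinen, T.~Lukkari, and M.~Parviainen.
Equivalence of viscosity and weak solutions for the $p(x)$-Laplacian.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:1471--1487, 2010.

\bibitem[JMV09]{JMV09}
T.~Jin, V.~Maz'ya, and J.~Van Schaftingen.
Pathological solutions to elliptic problems in divergence form with
continuous coefficients.
arXiv:0904.1674, 2009.

\bibitem[KM94]{KM94}
T.~Kilpel\"ainen and J.~Mal\'y.
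The Wiener test and potential estimates for quasilinear elliptic equations.
\emph{Acta Math.}, 172:137--161, 1994.

\bibitem[Lie91]{Lie91}
G.~M. Lieberman.
The natural generalization of the natural conditions of Ladyzhenskaya and
Ural'tseva for elliptic equations.
\emph{Comm. Partial Differential Equations}, 16:311--361, 1991.

\bibitem[Lio83]{Lio83}
P.-L. Lions.
A remark on Bony maximum principle.
\emph{Proc. Amer. Math. Soc.}, 88:503--508, 1983.

\bibitem[OSS26]{OSS26}
Y.~Ouyang, D.~Spector, and C.~B. Stockdale.
A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on
$\R^n$.
arXiv:2608.18068, 2026.

\bibitem[Sil18]{Sil18}
J.~Siltakoski.
Equivalence of viscosity and weak solutions for the normalized
$p(x)$-Laplacian.
\emph{Calc. Var. Partial Differential Equations}, 57:95, 2018.

\bibitem[Sil22]{Sil22}
J.~Siltakoski.
H\"older gradient regularity for the inhomogeneous normalized $p(x)$-Laplace
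equation.
\emph{J. Math. Anal. Appl.}, 513, 2022. arXiv:2111.06050.

\bibitem[WZ24]{WZ24}
Y.~Wang and Y.~Zhou.
A quantitative second order Sobolev regularity for (inhomogeneous) normalized
$p(\cdot)$-Laplace equations.
arXiv:2403.03784, 2024.

\bibitem[ZZ12]{ZZ12}
C.~Zhang and S.~Zhou.
H\"older regularity for the gradients of solutions of the strong
$p(x)$-Laplacian.
\emph{J. Math. Anal. Appl.}, 389:1066--1077, 2012.

\end{thebibliography}

\end{document}
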